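# Proper Holomorphic Maps between Reinhardt Domains in $\mathbb C^n$

Claude

*Autonomous unpublished manuscript*

> *We determine, for every $n$, all proper holomorphic maps between bounded Reinhardt domains in $\mathbb C^n$ and all pairs of domains that admit such a map. No pseudoconvexity, completeness or boundary regularity is assumed.*

## 0. Introduction

Throughout the paper $D_1,D_2\subset\mathbb C^n$ are bounded Reinhardt domains. A *monomial* is a function $\mathrm{const}\,z^\alpha$ with $\alpha\in\mathbb Z^n$ and a non-zero constant. A map whose $n$ components are monomials with linearly independent exponents is called *elementary*. Elementary maps act affinely on logarithmic diagrams, so they are easy to find. Our purpose is to describe all the other proper holomorphic maps $f:D_1\to D_2$.

Biholomorphic maps were described in all dimensions by Kruzhilin [Kr1] and Shimizu [Sh]. Proper maps in dimension two were classified by Isaev and Kruzhilin [IK], following [BP], [LS], [Sp]. Later Kosiński [Ko] treated non-hyperbolic domains in $\mathbb C^2$, and Kruzhilin [Kr2] studied maps from two-dimensional Reinhardt domains onto complex manifolds.

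For $n\ge3$ the results known to us concern special classes. Among them are pseudoellipsoids [DS], generalized Hartogs triangles [Z], and self-maps of smoothly bounded domains. Proper self-maps are automorphisms if the domain is smooth and pseudoconvex and its Levi determinant vanishes only to finite order (Pan [P]), or if it is complete with $C^2$ boundary (Berteloot [Ber]).

Here we solve the problem in all dimensions. The proof in [IK] rests on classifications of homogeneous and spherical tube hypersurfaces in $\mathbb C^2$. We use instead a reflection identity attached to each supporting hyperplane of the logarithmic diagram. It shows that the pull-backs of the rotation fields of $D_2$ extend meromorphically to $(\mathbb C^*)^n$, and that their poles come only from one-dimensional direct factors of the diagram (Section 1). These factors produce functions of one variable (Section 2). The remaining factor produces a power map and an automorphism (Section 3). The domains are identified in Section 4.

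Several ingredients come from earlier work. Factoring $f$ through an automorphism of an intermediate domain is the pattern of the spherical case of [IK]. Pull-backs of rotation fields were used in [Ber]. Laurent expansions of vector fields and the conjugacy of tori are tools from [Kr1], [Sh].

To state the result we need two definitions. Let $A$ be the unit disc $\Delta$ or an annulus $\{r<|s|<1\}$ with $r>0$, and let $\kappa>0$. A *Blaschke function of weight $\kappa$ on $A$* is a function $b$, holomorphic near $\overline A\setminus\{0\}$ and having a zero in $A\setminus\{0\}$, such that $|s|^\kappa|b(s)|$ is bounded on $A\setminus\{0\}$ and equals $1$ on $\partial A$.

These functions are explicit. On the disc, $b$ is a non-constant finite Blaschke product not vanishing at $0$, multiplied by $s^m$ with an integer $m\ge-\kappa$. On the annulus, $\log(|s|^\kappa|b|)$ is the sum of the negative Green functions with poles at the zeros $a_1,\dots,a_d$ of $b$. The only restriction on the zeros is the period condition $r^\kappa|a_1\cdots a_d|\in r^{\mathbb Z}$. In particular, Blaschke functions of every weight exist.

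Next, let $0\le k\le n$, write $w''=(w_{k+1},\dots,w_n)$, and let $B\subset\mathbb C^{n-k}$ be a bounded Reinhardt domain (a point if $k=n$). For $j\le k$ let $0\le R_j<1$ and
$$\rho_j(w)=C_j|w_j|\prod_{l>k}|w_l|^{c_{jl}},$$
where $C_j>0$, $c_{jl}\in\mathbb Q$, and $c_{jl}=0$ whenever $B$ meets $\{w_l=0\}$. We call $(D,E)$ a *standard pair of rank $k$* if
$$
\begin{aligned}
D&=\{w:\ w''\in B,\ \rho_j(w)<1\text{ for all }j\le k\},\\
E&=\{w\in D:\ \rho_j(w)>R_j\text{ for all }j\text{ with }R_j>0\}.
\end{aligned}\tag{0.1}
$$
In rank $0$ this just means that $E=D$ is an arbitrary bounded Reinhardt domain.

**THEOREM 0.1.** *Let $D_1,D_2$ be bounded Reinhardt domains in $\mathbb C^n$. A map $f:D_1\to D_2$ is proper and holomorphic if and only if, after a permutation of the coordinates in the target,*
$$f=G\circ\Phi\circ h,$$
*where the three maps are as follows.*

*(i) $h(z)=(z_1^{m_1},\dots,z_n^{m_n})$ with $m_1,\dots,m_n\in\mathbb N$.*

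*(ii) $\Phi$ belongs to the identity component $\mathrm{Aut}_0(W)$ of the automorphism group of the bounded Reinhardt domain $W:=h(D_1)$.*

*(iii) For some $0\le k\le n$ there are a standard pair $(D_2,E)$ of rank $k$ and an elementary proper map $g:W\to E$ such that*
$$G=\bigl(g_1\,b_1(s_1),\ \dots,\ g_k\,b_k(s_k),\ g_{k+1},\ \dots,\ g_n\bigr).\tag{0.2}$$
*Here $s_j$ is a monomial with $|s_j|^{\kappa_j}=\rho_j\circ g$ for some $\kappa_j>0$, and $b_j$ is a Blaschke function of weight $\kappa_j$ on $A_j$, where $A_j=\Delta$ if $R_j=0$ and $A_j=\{R_j^{1/\kappa_j}<|s|<1\}$ otherwise.*

The maps $\Phi$, and the domains on which they are non-elementary, are known explicitly [Kr1], [Sh]. After an elementary change of coordinates the variables split into groups $z^p,z^q,z^m$ of three kinds. The elements of $\mathrm{Aut}_0(W)$ act by ball automorphisms $z^p\mapsto(M_pz^p+a_p)/(c_pz^p+d_p)$, by motions $z^q\mapsto U_qz^q+a_q$, and by
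$$z^m\mapsto U_mz^m\prod_p(c_pz^p+d_p)^{-2\alpha_{pm}}\prod_q\exp\bigl(-\beta_{qm}(2\langle U_qz^q,a_q\rangle+|a_q|^2)\bigr),$$
with $U_q,U_m$ unitary. The domain is given by $|z^p|<1$ and a condition on the quantities $|z^m|\prod_p(1-|z^p|^2)^{-\alpha_{pm}}\prod_q e^{\beta_{qm}|z^q|^2}$. Our proof does not use this description.

For $n=2$, cases (i)–(iii) of the theorem in [IK] correspond to $k\ge1$ with all $A_j$ discs, and cases (iv)–(vi) correspond to $k=0$. Annuli cannot be dropped even there. If $b$ is a proper map from an annulus $A$ onto $\Delta$, then $(b(z_1),z_2)$ maps $A\times\Delta$ properly onto $\Delta^2$. No elementary map does so, since a half-strip is not affinely equivalent to a quadrant. This map is missing from the list in [IK] and is an exception to Corollary 0.2 there (we refer to the arXiv version).

For $n\ge3$, Blaschke functions and automorphisms of ball type can occur together. For example, with the same $b$, the map
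$$\Bigl(b(z_1),\ \frac{(z_2+z_3)^2}{2z_1},\ \frac{(z_2-z_3)^2}{2z_1}\Bigr)$$
takes $\{z_1\in A,\ |z_2|^2+|z_3|^2<|z_1|\}$ properly onto $\Delta\times\{|w_2|+|w_3|<1\}$.

The following consequences are proved in Section 5.

**Corollary 0.2.** *A proper holomorphic map $D_1\to D_2$ exists if and only if there is an elementary proper map from $D_1$ onto a domain $E$ such that $(D_2,E)$ is a standard pair, up to permutation of the coordinates. If the convex hull of the logarithmic diagram of $D_1$ has no bounded interval as a direct factor (for instance, if $D_1$ is complete), then necessarily $E=D_2$.*

**Corollary 0.3.** *A bounded Reinhardt domain that has a non-injective proper holomorphic self-map also has an elementary one.*

**Corollary 0.4.** *Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded Reinhardt domain.*

*(i) If $D$ is complete, it has a non-injective proper holomorphic self-map if and only if, up to permutation of the variables, it is the product of a disc and a domain in $\mathbb C^{n-1}$.*

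*(ii) If $D$ has $C^1$ boundary, every proper holomorphic self-map of $D$ is an automorphism.*

Part (i) was known for $n=2$ [BP], [LS]. Part (ii) contains the theorems of Pan and Berteloot quoted above.

## 1. Preliminaries

Let $I$ be the union of the coordinate hyperplanes, $\mathbb T$ the torus of rotations of $\mathbb C^n$, and $e_1,\dots,e_n$ the standard basis. The dot denotes the bilinear pairing.

We use the following standard facts [JP]. The envelope of holomorphy $\hat D$ of a bounded Reinhardt domain $D$ is a bounded Reinhardt domain meeting the same coordinate hyperplanes. Its logarithmic diagram $\log\hat D$ is the convex hull of $\log D$. If $\hat D$ meets $\{z_l=0\}$, it is *complete in $z_l$*, that is, stable under multiplication of $z_l$ by numbers of modulus at most $1$.

Let $f:D_1\to D_2$ be proper and holomorphic. Put
$$\Omega:=\log\hat D_1,\qquad S:=\{l:\ D_1\text{ meets }\{z_l=0\}\},\qquad Z_l:=\hat D_1\cap\{z_l=0\}.$$
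Every coordinate is bounded above on $\Omega$. Hence $\Omega$ contains no lines, and every linear form with positive coefficients attains its maximum on $\overline\Omega$. Let $\Omega^\varepsilon$ be the $\varepsilon$-neighborhood of $\Omega$.

The first lemma is essentially known ([Ke], [Ba], [Bel]).

**Lemma 1.1.** *The map $f$ extends to a proper map $\hat D_1\to\hat D_2$, and the extension satisfies $f^{-1}(D_2)=D_1$. For some $\varepsilon>0$, the map $f\circ\exp$ extends holomorphically to $\Omega^\varepsilon+i\mathbb R^n$.*

**Proof:** The existence of the proper extension is Kerner's theorem [Ke]. For a linear function $\chi$, let $P(w,t)=\prod(t-\chi(z))$, the product being taken over the preimages of $w$ in $D_1$, with multiplicities. The coefficients of $P$ extend to $\hat D_2$, and $P(f(z),\chi(z))=0$ on $\hat D_1$. Since $\chi$ is arbitrary, $f(z)\in D_2$ forces $z\in D_1$.

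Let $u$ be the Jacobian of $f$ and $P_j$ the Bergman projection of $\hat D_j$. Bell's formula [Bel] states that $P_1(u\cdot(\phi\circ f))=u\cdot((P_2\phi)\circ f)$ for $\phi\in L^2(\hat D_2)$. Fix a non-zero, non-negative, $\mathbb T$-invariant function $\phi\in C_c(\hat D_2)$. For each multi-index $\alpha\ge0$, the projection $P_2(\phi w^\alpha)$ is a positive multiple of $w^\alpha$. So $uf^\alpha$ is the Bergman projection of a bounded function supported in the compact set $K:=f^{-1}(\operatorname{supp}\phi)$.

The Bergman kernel of $\hat D_1$ has the form $\sum c_\beta z^\beta\bar\eta^\beta$. Choose $\varepsilon$ so that $e^tK\subset\hat D_1$ for all $t\in\mathbb R^n$ with $|t|<\varepsilon$. Then the Laurent series of every $uf^\alpha$ converges on all the domains $e^t\hat D_1$. Thus $f_j$ is meromorphic on $\exp(\Omega^\varepsilon+i\mathbb R^n)$, and $uf_j^N$ is holomorphic there for all $N$. Hence $f_j$ has no poles. $\Box$

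Since $f$ has finite fibers, two of its components cannot vanish on the same hypersurface in $\hat D_1$. We use this repeatedly.

Write $z=e^\zeta$ and $F_j=\log f_j(e^\zeta)$. The matrix $(\partial F_j/\partial\zeta_l)$ is single-valued, meromorphic and generically invertible on $\Omega^\varepsilon+i\mathbb R^n$. Let $X_1,\dots,X_n$ be the columns of its inverse. We identify a vector function $X=(X^1,\dots,X^n)$ with the field $\sum X^l\partial/\partial\zeta_l=\sum X^lz_l\,\partial/\partial z_l$, and call the $X^l$ its *coefficients*. Then $X_j$ is the pull-back of $w_j\,\partial/\partial w_j$. The fields $X_j$ commute and are $2\pi i\mathbb Z^n$-periodic.

For a convex domain $\Omega'$, let $N(\Omega')$ be the set of pairs $(x,\xi)$ in which $x\in\partial\Omega'$ and $\xi$ is a non-zero real linear form attaining its maximum over $\overline{\Omega'}$ at $x$.

**Lemma 1.2.** *If $(x,\xi)\in N(\Omega)$, then $\xi\cdot X_j$ is real on $x+i\mathbb R^n$. Equivalently,*
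$$\xi\cdot X_j(\zeta)=\overline{\xi\cdot X_j(2x-\bar\zeta)}.\tag{1.1}$$

**Proof:** The plane $x+i\mathbb R^n$ is maximally totally real. So near a generic point $\zeta_0$ of it, a branch of $F$ maps a neighborhood $U$ biholomorphically onto a ball $V$. Let $T_1,T_2$ be the tubes over $\log\hat D_1$ and $\log\hat D_2$. By properness, $F(U\cap\partial T_1)\subset\partial T_2$. Hence $F(U\cap T_1)$ is open and closed in the convex set $V\cap T_2$, and the two sets coincide. It follows that $F^{-1}(V\cap\overline{T_2})\subset\overline{T_1}$.

The line $F(\zeta_0)+ite_j$, $t\in\mathbb R$, lies in $\overline{T_2}$. Therefore $\operatorname{Re}\,\xi\cdot F^{-1}(F(\zeta_0)+ite_j)$ has a maximum at $t=0$. Differentiating gives $\operatorname{Im}\,\xi\cdot X_j(\zeta_0)=0$. $\Box$

**Proposition 1.3.** *The fields $X_j$ extend meromorphically to all $\zeta\in\mathbb C^n$.*

**Proof:** A meromorphic function on a domain in $\mathbb C^n$ is a quotient of holomorphic functions [KS]. By Bochner's tube theorem, a meromorphic function on a connected tube therefore extends to its convex hull. Fix $j$. For each $\xi\in\mathbb R^n$ there is thus a largest convex domain $U_\xi\supset\Omega^\varepsilon$ such that $\xi\cdot X_j$ extends meromorphically to $U_\xi+i\mathbb R^n$. By (1.1), $U_\xi$ is symmetric about $x$ whenever $(x,\xi)\in N(\Omega)$.

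Put $U:=\bigcap_lU_{e_l}$, so that $U\subset U_\xi$ for all $\xi$. For $y\notin U$, the set $\{\xi:y\in U_\xi\}$ is a proper linear subspace. Letting $y$ run over rational points, we see that $U_\xi=U$ for all $\xi$ outside a countable union of proper subspaces. Call such $\xi$ generic.

Suppose that $U\ne\mathbb R^n$, and let $\eta\neq0$ be a linear form bounded above on $U$. The set $U$ is symmetric about $x$ for every $(x,\xi)\in N(\Omega)$ with $\xi$ generic, and such pairs exist. Hence $\eta(U)$ is a bounded interval, and its midpoint $c$ equals $\eta\cdot x$ for all these pairs. Changing the sign of $\eta$ if necessary, pick $y\in\Omega$ with $\eta\cdot y>c$.

Take a generic $\xi=\eta+\delta$, where $\delta$ is small and has positive entries. As $\eta$ is bounded on $\Omega$, the form $\xi$ attains its maximum over $\overline\Omega$ at some point $x$. Then
$$\eta\cdot y+\delta\cdot y\le c+\delta\cdot x\le c+\mathrm{const}\,|\delta|.$$
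This is false for small $\delta$. $\Box$

We say that a convex domain *splits off an interval* if, in suitable linear coordinates, it is the product of an interval (possibly unbounded) and a convex domain of one dimension less.

**Lemma 1.4.** *Let $\Omega'$ be a convex domain without lines, $v$ a non-zero vector and $L$ a non-zero linear form. Suppose that $L\cdot x$ takes at most countably many values as $(x,\xi)$ runs over the pairs in $N(\Omega')$ with $\xi\cdot v\ne0$. Then $\Omega'$ splits off an interval.*

**Proof:** One of $\pm v$, say $v$, is not a recession direction of $\Omega'$. For $y\in\Omega'$, the ray $y+tv$, $t>0$, then leaves $\Omega'$ at a point $x(y)$ that depends continuously on $y$. Every supporting form at $x(y)$ is positive on $v$. Hence $L\cdot x(y)$ is constant. In particular $L\cdot v\ne0$, since otherwise $L$ would be constant on $\Omega'$.

The same argument applies to $-v$, unless $-v$ is a recession direction. So there is a single interval $J$ such that every line parallel to $v$ that meets $\Omega'$ meets it exactly where $L\in J$. $\Box$

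Splitting off intervals as long as possible, we fix a decomposition
$$\mathbb R^n=\mathbb Rv_1\oplus\dots\oplus\mathbb Rv_d\oplus V_0,\qquad \Omega=J_1v_1+\dots+J_dv_d+\Omega_0,\tag{1.2}$$
in which $\Omega_0\subset V_0$ does not split off an interval. We allow $d=0$ and $V_0=0$. Let $L_q\cdot\zeta$ be the coefficient of $v_q$ in $\zeta$, and $\zeta^0$ the component of $\zeta$ in $V_0^{\mathbb C}$.

**Proposition 1.5.** *We have*
$$X_j=\sum_{q=1}^d\varphi_{qj}(L_q\cdot\zeta)\,v_q+X_j^0(\zeta^0),$$
*where the $\varphi_{qj}$ are meromorphic on $\mathbb C$ and $X_j^0:V_0^{\mathbb C}\to V_0^{\mathbb C}$ is entire.*

**Proof:** Suppose that $\Omega=\Omega'\times\Omega''$ and $(x',\xi')\in N(\Omega')$. Then (1.1) holds for $\xi=(\xi',0)$ and $x=(x',x'')$ with any $x''\in\Omega''$. So $\xi\cdot X_j$ does not depend on $\zeta''$. These forms $\xi'$ span the dual space, because $\Omega'$ has no lines. This gives the stated formula with $X_j^0$ meromorphic and satisfying (1.1) for $N(\Omega_0)$.

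Suppose that the polar set of $X_j^0$ has an irreducible component $P$. The real forms $\xi$ for which $\xi\cdot X_j^0$ has no pole along $P$ make up a proper subspace, so they all annihilate some non-zero $v\in V_0$. If $(x,\xi)\in N(\Omega_0)$ and $\xi\cdot v\ne0$, then by (1.1) the set $\{2x-\bar\zeta:\zeta\in P\}$ is again a component of the polar set.

There are only countably many components. Hence these points $x$ lie in countably many cosets of the closed group $H:=\{a\in V_0:P+2a=P\}$. A complex hypersurface cannot contain a translate of $V_0$, so some linear form $L\neq0$ vanishes on the identity component of $H$. Then $L$ takes countably many values at the points $x$. By Lemma 1.4, $\Omega_0$ splits off an interval, which is a contradiction. $\Box$

Call the $q$-th factor *active* if some $\varphi_{qj}$ is non-constant. Number the factors so that the active ones are $q=1,\dots,k$, and write
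$$X_j=\sum_{q=1}^k\varphi_{qj}(L_q\cdot\zeta)\,v_q+Y_j.\tag{1.3}$$
The field $Y_j$ differs from $X_j^0$ by a constant vector. It is entire and periodic. It also satisfies (1.1), because a form maximized at a point of a product is maximized there on each factor.

## 2. Levi Flat Factors

The endpoints of the intervals $J_q$ correspond to Levi flat pieces of $\partial\hat D_1$. We now describe $f$ in the active directions. We write $\partial_v=\sum v_lz_l\,\partial/\partial z_l$ for the derivative along a constant vector $v$.

**Proposition 2.1.** *After permuting the components of $f$ and rescaling $v_q$ and $L_q$ (keeping $L_q\cdot v_q=1$), the following holds for every $q\le k$.*

*(a) $L_q$ is a primitive integer vector and $v_q\in\mathbb Q^n$. A monomial $s_q=\mathrm{const}\,z^{L_q}$ maps $\hat D_1$ holomorphically onto a domain $A_q$, which is $\Delta$ or an annulus $\{r_q<|s|<1\}$ with $r_q>0$.*

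*(b) There are real numbers $c_{ql}$ and a meromorphic function $\psi_q$ on $\mathbb C^*$ such that*
$$\partial_{v_q}\log f_j=\delta_{qj}\,\psi_q(s_q),\qquad d\log f_q+\sum_{l>k}c_{ql}\,d\log f_l=\psi_q(s_q)\,d\log s_q.\tag{2.1}$$
*The function $\psi_q$ is real and finite on $\partial A_q$ and has a pole in $A_q\setminus\{0\}$.*

*(c) If $l\in S$ and $L_q\cdot e_l\ne0$, then $v_q$ is a positive multiple of $e_l$. Such an $l$ exists if and only if $A_q=\Delta$.*

**Proof:** We omit the index $q$ and put $\tau=L\cdot\zeta$. Let $\varphi$ be a non-constant function among the $\varphi_j$. It is periodic under $2\pi i\,L(\mathbb Z^n)$, so this group is discrete, and we may take $L$ to be a primitive integer vector. Choose its sign so that $J$ is bounded above, and put $s=e^{\tau-\sup J}$. Then $s$ maps $\hat D_1\setminus I$ onto $A^*=\{r<|s|<1\}$ for some $r\ge0$. We regard the $\varphi_j$ as functions of $s$. By Lemma 1.2 they are real on the boundary circles of $A^*$.

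Since the $X_j$ commute, the Wronskians of the $\varphi_j$ vanish. Thus $\varphi_j=c_j\varphi$ with real constants $c_j$. The field $\varphi v$ then commutes with every $X_j$. The $X_j$ are the coordinate fields of the local chart $F$, so $\varphi v=\sum u_jX_j$ with constants $u_j\in\mathbb C$. With $\psi:=1/\varphi$ we obtain
$$\partial_v\log f_j=u_j\psi,\qquad\sum_jc_j\,d\log f_j=\psi\,d\tau,\qquad\sum_jc_ju_j=1.\tag{2.2}$$

Restrict the second identity to a generic complex line parallel to $v$ that meets $\Omega+i\mathbb R^n$. By Lemma 1.1, the poles of $\psi\,d\tau$ with $\operatorname{Re}\tau\in\overline J$ are simple and have real residues. At a simple pole with $\operatorname{Re}\tau\in\partial J$ the residue would be imaginary, since $\psi$ is real on that line. So $\psi$ is finite on the boundary circles.

We claim that $\psi$ has a pole in $A^*$. Suppose that it has none. If $r>0$, then $\psi$ is holomorphic on a closed annulus and real on its boundary, hence constant, which is impossible.

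If $r=0$, write $\psi=\psi_0+s\Psi'(s)$, where $\psi_0$ is constant and $\Psi$ is holomorphic on $A^*$. Choose $j$ with $u_j\ne0$. On a generic line as above,
$$f_j=\mathrm{const}\,\exp\bigl(u_j\psi_0\tau+u_j\Psi(s)\bigr).$$
Since $f_j$ is bounded, $\exp(u_j\Psi)$ grows at most like a power of $1/|s|$, so it is meromorphic at $0$. Its logarithmic derivative has at most a simple pole, and therefore $\psi$ is holomorphic at $0$. Again $\psi$ is constant. The claim follows.

Let $s^0\in A^*$ be a pole. By (2.2), each $f_j$ with $u_j\ne0$ vanishes on the hypersurface $\{s=s^0\}$. So exactly one $u_j$ is non-zero. It is real by (2.2), and after rescaling $\varphi$ it equals $1$. Different active factors give different indices $j$, because $dF$ is generically invertible. We may therefore assume that $j=q$. Evaluating the second identity in (2.2) on $v_1,\dots,v_k$ gives $c_j=\delta_{qj}$ for $j\le k$, and (2.1) follows. Note also that $\hat D_2$ meets $\{w_q=0\}$, so it is complete in $w_q$.

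The Laurent exponents of the functions $f_j$, $j\ne q$, are orthogonal to $v$. They span $v^\perp$, since these $n-1$ functions have independent differentials. Together with $L\cdot v=1$, this gives $v\in\mathbb Q^n$.

It remains to prove (c) and to identify $s(\hat D_1)$. The recession cone of $\Omega$ lies in $(-\infty,0]^n$ and is the sum of the recession cones of the factors in (1.2). For $l\in S$ it contains $-e_l$. Hence every component of $-e_l$ in (1.2) is a non-negative multiple of $-e_l$. If $L\cdot e_l\ne0$, it follows that $r=0$ and that $v$ is a positive multiple of $e_l$.

Conversely, let $r=0$. Then $v$ has non-negative entries. Fix $z\in\hat D_1\setminus I$ and $p\in\mathbb N$ with $pv\in\mathbb Z^n$. The punctured disc $(t^{pv_1}z_1,\dots,t^{pv_n}z_n)$, $0<|t|\le1$, lies in $\hat D_1$, and only $f_q$ varies on it. By the maximum principle and completeness in $w_q$, its image is relatively compact in $\hat D_2$. By properness, its limit point at $t=0$ belongs to $\hat D_1$. So $v_l\ne0$ only for $l\in S$. As $L\cdot v=1$, some $l\in S$ satisfies $L\cdot e_l\neq0$.

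Consequently $s$ is holomorphic on $\hat D_1$. Its image is $A^*$ if $r>0$ and $\Delta$ if $r=0$. $\Box$

## 3. Non-Flat Factor

In this section we use the fields $Y_j$ to construct $h$ and $\Phi$.

Define $m_l$ to be the ramification index of $f$ along $Z_l$ if $l\in S$, $f(Z_l)\not\subset I$, and $L_q\cdot e_l=0$ for all $q\le k$. In all other cases put $m_l=1$.

**Lemma 3.1.** *Let $l\in S$.*

*(a) If $m_l=1$, the vector fields $Y_j$ have no pole along $\{z_l=0\}$.*

*(b) The map $f$ is invariant under the rotation $z_l\mapsto e^{2\pi i/m_l}z_l$.*

**Proof:** If $L_q\cdot e_l\ne0$ for some $q\le k$, then $m_l=1$ and $e_l$ is parallel to $v_q$. The coefficients of $Y_j$ do not depend on $z_l$, and both assertions are clear.

Assume that $L_q\cdot e_l=0$ for all $q\le k$. By (1.3), the coefficients of $X_j-Y_j$ do not depend on $z_l$. Near a generic point of $Z_l$ and near its image, choose local coordinates in which $Z_l=\{t=0\}$ and $f$ is given by $(t,y)\mapsto(t',y')=(t^m,y)$. The pull-back of $\partial/\partial t'$ is $m^{-1}t^{1-m}\partial/\partial t$.

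If $f(Z_l)\subset I$, the fields $w_j\,\partial/\partial w_j$ are tangent to $\{t'=0\}$, so their pull-backs are holomorphic. They are also holomorphic if $m=1$. This proves (a).

Now let $m=m_l\ge2$. The fields $w_j\,\partial/\partial w_j$ span the tangent space at the image point. So for some $j$ the $l$-th coefficient of $X_j$ has a pole of order exactly $m$ along $Z_l$, while the other coefficients have poles of order at most $m-1$. Hence the Laurent series of $Y_j$ has a term $az^\lambda$ in which $\lambda_l=-m$ and $a$ is a non-zero multiple of $e_l$. By Proposition 1.5, $e_l\in V_0$ and $\lambda$ annihilates $v_1,\dots,v_d$.

Let $a'z^\mu$ be any non-zero term of any of $Y_1,\dots,Y_n$. We show that $m$ divides $\mu_l$. Comparing Laurent coefficients in (1.1), we find vectors $\tilde a,\tilde a'\in\mathbb C^n$ such that
$$e^{2\lambda\cdot x}\,\xi\cdot a=\xi\cdot\tilde a,\qquad e^{2\mu\cdot x}\,\xi\cdot a'=\xi\cdot\tilde a'\qquad\text{for all }(x,\xi)\in N(\Omega).\tag{3.1}$$
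The vector $\tilde a$ is not a multiple of $e_l$. Otherwise $\lambda\cdot x$ would be constant over all $(x,\xi)\in N(\Omega_0)$ with $\xi\cdot e_l\ne0$, and $\Omega_0$ would split off an interval by Lemma 1.4.

The support function $\sigma(\xi)=\sup_{x\in\Omega}\xi\cdot x$ is finite and locally Lipschitz on the positive orthant. For almost every $\xi$ there, $(\nabla\sigma(\xi),\xi)\in N(\Omega)$. On a ball in the orthant where $\xi\cdot a$ and $\xi\cdot a'$ do not vanish, (3.1) gives
$$2\lambda\cdot\nabla\sigma=\log\frac{\xi\cdot\tilde a}{\xi\cdot a},\qquad 2\mu\cdot\nabla\sigma=\log\frac{\xi\cdot\tilde a'}{\xi\cdot a'}$$
in the sense of distributions. Equating mixed derivatives, we get an identity of rational functions:
$$\frac{\mu\cdot\tilde a}{\xi\cdot\tilde a}-\frac{\mu_l}{\xi_l}=\frac{\lambda\cdot\tilde a'}{\xi\cdot\tilde a'}-\frac{\lambda\cdot a'}{\xi\cdot a'}.$$
Multiply by $\xi_l$ and restrict to $\xi_l=0$. The left side becomes $-\mu_l$. Each fraction on the right becomes $\lambda_l$ or $0$, according as its vector is or is not a multiple of $e_l$. Hence $\mu_l\in\{0,m,-m\}$.

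Thus all the $X_j$, and with them the dual forms $d\log f_j$, are invariant under the rotation in (b). The rotation therefore multiplies each $f_j$ by a constant. This constant is $1$, because the rotation fixes $Z_l$ pointwise and $f_j\not\equiv0$ on $Z_l$. $\Box$

Put $h(z)=(z_1^{m_1},\dots,z_n^{m_n})$ and $W=h(D_1)$. By Lemma 3.1(b), $f=f^\flat\circ h$ for a proper holomorphic map $f^\flat:W\to D_2$.

The linear map $x\mapsto(m_1x_1,\dots,m_nx_n)$ carries (1.2) to a decomposition of $\log\hat W$, and the fields $X_j$ to those of $f^\flat$. It preserves the active factors and the conditions $L_q\cdot e_l=0$. Ramification indices multiply under composition, so all the numbers $m_l$ attached to $f^\flat$ equal $1$.

From now on, the notation of Sections 1 and 2 refers to $f^\flat:W\to D_2$. By Lemma 3.1(a), the fields $Y_j$ are holomorphic on $W$.

**Proposition 3.2.** *There is $\Phi\in\mathrm{Aut}_0(W)$ such that $G:=f^\flat\circ\Phi^{-1}$ satisfies (2.1), and $\partial_\theta\log G_j$ is constant for every $j$ and every vector $\theta$ in*
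$$\Theta:=\{\theta\in\mathbb R^n:\ L_q\cdot\theta=0\text{ for all }q\le k\}.$$

**Proof:** Consider the $(n-k)$-dimensional space
$$\mathfrak a:=\Bigl\{t\in\mathbb R^n:\ t_q+\sum_{l>k}c_{ql}t_l=0\text{ for all }q\le k\Bigr\},$$
and put $X_t=\sum t_jX_j$ for $t\in\mathfrak a$. By (2.1), $X_t$ annihilates every $s_q$, so $X_t=\sum t_jY_j$. Thus $X_t$ is holomorphic on $W$ and commutes with the constant fields $v_1,\dots,v_k$.

The map $f^\flat$ sends the real trajectories of $iX_t$ into $\mathbb T$-orbits. By properness, these trajectories stay in compact subsets of $W$, so $iX_t$ is complete. The flows of the fields $iX_t$, $t\in\mathfrak a$, and $iv_q$, $q\le k$, generate a connected Abelian subgroup of $\mathrm{Aut}(W)$. The orbit of a point $z$ under this subgroup lies in the compact set $\mathbb T\cdot(f^\flat)^{-1}(\mathbb T\cdot f^\flat(z))$.

By H. Cartan's theorem, $\mathrm{Aut}(W)$ is a Lie group acting properly on $W$. Hence the closure $\mathbb T'$ of our subgroup is a torus, and $\dim\mathbb T'\ge n$.

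Let $\mathcal H$ be the closed subgroup of $\mathrm{Aut}(W)$ consisting of the maps that commute with the flows of $iv_1,\dots,iv_k$ and preserve $|s_1|,\dots,|s_k|$. It contains $\mathbb T$ and $\mathbb T'$. An automorphism commuting with $\mathbb T$ is linear and diagonal, and it lies in $\mathbb T$ since $W$ is bounded. So $\mathbb T$ is a maximal torus of $\mathcal H$.

Maximal compact tori in a connected Lie group are conjugate. Hence $\Phi\mathbb T'\Phi^{-1}=\mathbb T$ for some $\Phi$ in the identity component of $\mathcal H$. Each quotient $(s_q\circ\Phi)/s_q$ is a unimodular constant. Composing $\Phi$ with the flows of the $iv_q$, we may assume that $s_q\circ\Phi=s_q$.

Since $\Phi$ preserves the functions $s_q$ and the fields $v_q$, the map $G$ satisfies (2.1). The fields $\Phi_*X_t$ have constant real coefficients and annihilate the $s_q$. By a dimension count they fill $\Theta$. Finally, $(\Phi_*X_t)\log G_j=t_j$. $\Box$

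## 4. Form of the Map and the Domains

We now show that $G$ is as in Theorem 0.1(iii).

By Proposition 3.2, all Laurent exponents of $G_j$ agree on $\Theta$ and annihilate the $v_q$ with $q\le k$, $q\ne j$. So for $j>k$ the component $G_j$ is a monomial $g_j=\mathrm{const}\,z^{\alpha_j}$. For $j\le k$ the exponents differ by integer multiples of $L_j$, and
$$G_j=g_j\,b_j(s_j),\qquad g_j=\mathrm{const}\,z^{\alpha_j}.$$
By Lemma 1.1 applied to $G$, the Laurent series $b_j$ converges near $\overline{A_j}\setminus\{0\}$. Adding a multiple of $L_j$ to $\alpha_j$, we arrange that $\kappa_j:=\alpha_j\cdot v_j>0$. Now (2.1) gives, for $q\le k$,
$$\psi_q=\kappa_q+\frac{s\,b_q'}{b_q},\qquad\alpha_j\cdot v_q=\kappa_q\delta_{jq},\qquad\alpha_q+\sum_{l>k}c_{ql}\alpha_l=\kappa_qL_q.\tag{4.1}$$

The vectors $\alpha_{k+1},\dots,\alpha_n$ are independent, since $G$ is non-degenerate. By (4.1), all the $\alpha_j$ are independent and the $c_{ql}$ are rational. In particular $g=(g_1,\dots,g_n)$ is elementary.

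By Proposition 2.1(b), $b_j$ has a zero in $A_j\setminus\{0\}$, and $\gamma_j(s):=|s|^{\kappa_j}|b_j(s)|$ is a positive constant on each boundary circle of $A_j$. Moving a constant factor into $g_j$, we assume that $\gamma_j=1$ on $\{|s|=1\}$. Define $\rho_j$ with the exponents $c_{jl}$. By (4.1) we can choose $C_j$ so that
$$\rho_j\circ g=|s_j|^{\kappa_j},\qquad\rho_j\circ G=\gamma_j(s_j).\tag{4.2}$$

**Lemma 4.1.** *The map $g$ takes $W$ holomorphically and properly onto a Reinhardt domain $E$. If $j>k$ and $E$ meets $\{w_j=0\}$, then $c_{qj}=0$ for all $q\le k$.*

**Proof:** Let $l\in S$. We claim that exactly one of the numbers $\alpha_j\cdot e_l$ is non-zero, and that it is positive. If $e_l$ is a positive multiple of some $v_q$ with $q\le k$, this follows from (4.1), and the index is $j=q$.

Otherwise no $s_q$ depends on $z_l$, by Proposition 2.1(c). Then $\alpha_j\cdot e_l$ is the order of vanishing of $G_j$ along $Z_l$. These orders are non-negative, and at most one is non-zero. The common kernel of $\alpha_{k+1},\dots,\alpha_n$ is the span of $v_1,\dots,v_k$, which does not contain $e_l$. So the non-zero order exists and has an index $j>k$. Applying the last identity in (4.1) to $e_l$ gives $c_{qj}=0$ for all $q$.

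By the claim, after a permutation of its components, $g$ has the following form. For $l\in S$, the $l$-th component is a positive power of $z_l$ times a monomial in the variables outside $S$. The other components form an elementary map in the variables outside $S$. Such a map is a proper self-map of $\{z:\ z_l\ne0\text{ for }l\notin S\}$, and its fibers lie in $\mathbb T$-orbits. Both assertions follow. $\Box$

Let $B$ be the projection of $E$ to the last $n-k$ coordinates. It is also the projection of $D_2$, so it is bounded. By Lemma 4.1, each $\rho_j$ is continuous on $\mathbb C^k\times B$.

**Lemma 4.2.** *Each $b_j$ is a Blaschke function of weight $\kappa_j$ on $A_j$. The pair $(D_2,E)$ is given by (0.1), with $R_j=0$ if $A_j=\Delta$ and $R_j=r_j^{\kappa_j}$ otherwise.*

**Proof:** Fix $j\le k$. Let $\nu=pv_j$, $p\in\mathbb N$, be the primitive integer vector in the direction of $v_j$. For $z\in W$ with $s_j(z)\ne0$, put
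$$\Gamma(t)=(t^{\nu_1}z_1,\dots,t^{\nu_n}z_n),\qquad t\in\tilde A:=\{t:\ t^ps_j(z)\in A_j\}.$$
If $A_j=\Delta$, then $\nu=e_l$ with $l\in S$, so $\Gamma(0)$ is defined. Every point of $W$ lies on such a curve.

We have $\Gamma(\tilde A)\subset\hat W$. For $z\notin I$ and $t\ne0$ this follows from (1.2). The remaining cases follow from completeness of $\hat W$ in the variables $z_l$, $l\in S$. The map $\Gamma:\tilde A\to\hat W$ is proper, because $s_j\circ\Gamma:\tilde A\to A_j$ is proper.

Only the $j$-th components of $g$ and $G$ vary along $\Gamma$. Since $\hat D_2$ is complete in $w_j$, the function $\beta:=G_j\circ\Gamma$ maps $\tilde A$ properly onto a disc centered at $0$. Moreover,
$$|\beta(t)|=\mathrm{const}\,\gamma_j(t^ps_j(z)).$$
Hence $\gamma_j$ is bounded and has the same value on all of $\partial A_j$. This proves the first assertion.

Next we show that $\Gamma(\tilde A)\subset W$. The set $U=\Gamma^{-1}(W)$ is non-empty, open and rotation invariant. By Lemma 1.1, $U=\beta^{-1}(U')$, where $U'$ is the corresponding slice of $D_2$. Since $\beta$ is open, the relative boundaries satisfy $\partial U=\beta^{-1}(\partial U')$. The set $\partial U'$ is rotation invariant and nowhere dense, so $|\beta|$ is constant on each circle $\{|t|=\mathrm{const}\}$ in $\partial U$. Therefore, if $\partial U\ne\emptyset$, some non-empty level set of $|\beta|$ is rotation invariant.

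This cannot be the zero set, which is finite and contains a point $t\ne0$. A positive level set is compact and has no isolated points, so it would contain an outermost circle. Between that circle and the outer boundary of $\tilde A$, the function $\log|\beta|$ is harmonic and constant on both boundary circles. Then $t\beta'/\beta$ is constant, contrary to the existence of a zero $t\ne0$. Hence $U=\tilde A$.

By (4.2), $G$ maps $\Gamma(\tilde A)$ onto a full slice $\{\rho_j<1\}$ in the $w_j$-direction. Likewise, $g$ maps it onto a full slice $\{\rho_j<1\}$ if $A_j=\Delta$, and onto a full slice $\{R_j<\rho_j<1\}$ otherwise. The functions $\rho_q$ with $q\neq j$ do not involve $w_j$. Applying this for $j=1,\dots,k$ in turn gives (0.1). $\Box$

We have shown that every proper map has the form stated in Theorem 0.1.

Conversely, let $h,\Phi,G$ be as in (i)–(iii). The maps $h:D_1\to W$ and $\Phi$ are proper. Each $s_j$ maps $W$ holomorphically into $A_j$, and (4.2) holds where $s_j\neq0$. Hence $G$ is locally bounded and extends holomorphically to $W$.

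The function $\log\gamma_j$ extends subharmonically to $A_j$, is non-constant, and vanishes on $\partial A_j$. So it is negative, and $G(W)\subset D_2$. If $G(z)$ stays in a compact subset of $D_2$, then $(g_{k+1},\dots,g_n)(z)$ stays in a compact subset of $B$, and by (4.2) each $s_j(z)$ stays in a compact subset of $A_j$. Thus $g(z)$ stays in a compact subset of $E$, and $z$ in a compact subset of $W$. So $G$ is proper, and Theorem 0.1 is proved. $\Box$

## 5. Proofs of the Corollaries

**Proof of Corollary 0.2:** Given $f$, the map $g\circ h:D_1\to E$ is elementary and proper.

Conversely, let $g:D_1\to E$ be elementary and proper. The exponents of $\rho_j$ are rational, so $\rho_j\circ g=|s_j|^{\kappa_j}$ for some monomial $s_j$ and some $\kappa_j>0$. Blaschke functions of every weight exist, and (0.2) gives a proper map onto $D_2$.

Finally, if some $R_j>0$, then $\log E$ has a bounded interval as a direct factor. So does the affinely equivalent set $\log D_1$, and hence its convex hull. $\Box$

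**Proof of Corollary 0.3:** Apply Theorem 0.1 to the self-map $f$ of $D$. If $k=0$, then $g\circ h$ gives an elementary proper self-map of the same degree as $f$.

If $k\ge1$, then $D$ has the form (0.1) up to permutation of the variables. Choose a monomial $\chi$ with $|\chi|=\rho_1^N$ for some $N\in\mathbb N$. The elementary map $w\mapsto(w_1\chi(w),w_2,\dots,w_n)$ replaces $\rho_1$ by $\rho_1^{N+1}$. It is therefore a proper self-map of degree $N+1$. $\Box$

**Proof of Corollary 0.4:** In both cases $D$ meets every coordinate hyperplane that $\overline D$ meets. This is clear if $D$ is complete. In the $C^1$ case, the inner normal at a boundary point on $\{z_l=0\}$ is invariant under rotations of $z_l$, so it lies in that hyperplane. Hence, with $S$ defined for $D$, the coordinates $x'':=(x_l)_{l\notin S}$ are bounded on $\log D$.

Suppose that $D$ has a non-injective proper self-map. By Corollary 0.3 we may take it to be elementary. It induces an affine bijection $\Lambda$ of $\log D$ whose matrix is integral with determinant of modulus greater than $1$. For $l\in S$, the $l$-th column of this matrix consists of the orders of vanishing of the components along $\{z_l=0\}$. So it is a positive multiple of $e_{\pi(l)}$, where $\pi$ is a permutation of $S$.

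Thus $\Lambda$ induces an affine map in the variables $x''$. This map has an integer matrix and preserves a bounded open set, so it has finite order. Replacing $\Lambda$ by an iterate, we may assume that it has the form
$$x''\mapsto x'',\qquad x_l\mapsto n_lx_l+\tau_l(x'')\quad(l\in S),$$
where $n_l\in\mathbb N$, the functions $\tau_l$ are affine, and $S_1:=\{l\in S:n_l>1\}$ is non-empty.

Let $\Omega$ denote $\log D$ in case (i) and $\log\hat D$ in case (ii). It is open, $\Lambda$-invariant, bounded above in each coordinate, and stable under decreasing $x_l$ for $l\in S$.

If $n_l=1$, boundedness above along forward and backward orbits forces $\tau_l=0$. For $l\in S_1$, the map $\Lambda$ multiplies $y_l:=x_l+\tau_l(x'')/(n_l-1)$ by $n_l$, so $y_l<0$ on $\Omega$. Along a backward orbit all the $y_l$ tend to $0$, and the coordinates outside $S_1$ stay fixed. Since the $y_l$ can also be decreased freely,
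$$\Omega=\{y_l<0,\ l\in S_1\}\times\Omega'$$
for some domain $\Omega'$ in the coordinates outside $S_1$.

In case (i) there are no variables $x''$, so $y_l=x_l+\mathrm{const}$, and the complete domain $D$ has a disc as a factor. The converse in (i) is obvious.

In case (ii) we have shown that $\Omega$ splits off an interval. Since $n\ge2$, we can choose a form $\xi$ with positive coefficients whose components $\xi',\xi''$ along the two factors are both non-zero. The function $\prod|z_l|^{\xi_l}$ attains its maximum over $\overline D$ at some point $a\in\partial D\setminus I$. The point $\log|a|$ maximizes $\xi$ over $\overline\Omega$, and therefore maximizes both $\xi'$ and $\xi''$.

So the functions $\xi'\cdot\log|z|$ and $\xi''\cdot\log|z|$, whose differentials are independent, both have a local maximum on $\overline D$ at $a$. This is impossible at a $C^1$ boundary point. $\Box$
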